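# A short proof of the Lax pair theorem for q-Painlevé V

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ormerod showed that a connection preserving deformation of Murata's $2\times2$ linear $q$-difference system is governed by $q$-$\mathrm P_{\mathrm V}$. We derive the evolution equations from a one-line identity for $2\times 2$ matrices, evaluated at three points. The deformation matrix is never solved for, and no elimination is needed. We then prove, also from scratch, the two further claims of Ormerod's paper: every translational Bäcklund transformation has a Lax pair, and generalized big $q$-Laguerre polynomials give Hankel determinant solutions.

## 1. Introduction

### The theorem

Fix $q\in\mathbb C^*$, not a root of unity. "Generic" means outside a countable union of proper subvarieties.

*Data* are nonzero numbers $(a_1,a_2,a_3;\kappa_1,\kappa_2;\lambda_1,\lambda_2)$ with $\lambda_1\lambda_2=-\kappa_1\kappa_2a_1a_2a_3$. A matrix *has these data* if
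$$A(x)=A_0+A_1x+\operatorname{diag}(0,\kappa_2)x^2,\qquad \det A=\kappa_1\kappa_2(x-a_1)(x-a_2)(x-a_3),$$
and $A_0$ has eigenvalues $\lambda_1,\lambda_2$. The determinant forces $A_{11}=\kappa_1x+\text{const}$.

The *coordinates* $(y,z,w)$ of $A$, with $w,z\ne0$ and $y\neq a_3$, are defined as in [O1]:
$$A_{12}=\kappa_2w(x-y),\qquad A_{22}(y)=\kappa_2(y-a_3)z,\qquad A_{11}(y)=\kappa_1\frac{(y-a_1)(y-a_2)}z. \tag{1}$$
The third equation follows from the first two and the determinant.

For $y\neq0$ the coordinates determine $A$. They give the first row directly. The entry $A_{22}$ is fixed by its leading coefficient, its value at $y$ and $\operatorname{tr}A_0$. The determinant then gives $A_{21}$.

A *connection preserving deformation* of $\Psi(qx)=A(x)\Psi(x)$, or simply a *deformation*, is a change $\tilde\Psi=R\Psi$ with $R(x)$ rational and invertible. It multiplies the solutions at $0$ and $\infty$ by the same matrix, so it preserves their connection matrix. The two linear equations form a Lax pair, with compatibility condition
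$$\tilde A(x)R(x)=R(qx)A(x). \tag{2}$$

The deformation of [O1, Theorem 2.1] changes the data to
$$(qa_1,qa_2,a_3;\ \kappa_1/q,\kappa_2/q;\ \lambda_1,\lambda_2) \tag{3}$$
by means of a matrix of the form
$$R=\frac{xI+R_0}{(x-qa_1)(x-qa_2)},\qquad \det R=\frac1{(x-qa_1)(x-qa_2)}. \tag{4}$$

**Theorem 1.** *Put $k=q\kappa_1/\kappa_2$ and assume $\{a_1,a_2\}\cap\{qa_1,qa_2\}=\emptyset$.*

*(i) Suppose $\tilde A$ has data (3), and (2) and (4) hold. If $A$ and $\tilde A$ have coordinates $(y,z,w)$ and $(\tilde y,\tilde z,\tilde w)$, then*
$$\frac{\tilde w}w=\frac k{k-\tilde z},\qquad
z\tilde z=k\,\frac{(y-a_1)(y-a_2)}{y-a_3},\qquad
y\tilde y=a_3\frac{\big(\tilde z+\frac{q\lambda_1}{\kappa_2a_3}\big)\big(\tilde z+\frac{q\lambda_2}{\kappa_2a_3}\big)}{\tilde z-k}. \tag{5}$$

*(ii) For generic $A$, such $\tilde A$ and $R$ exist. Hence, generically, (5) is equivalent to the compatibility of the Lax pair.*

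The last two equations in (5) are $q$-$\mathrm P_{\mathrm V}$.

### Earlier work

Jimbo and Sakai [JS] derived $q$-$\mathrm P_{\mathrm{VI}}$ from (2), and Murata [M] obtained the Lax pair for $q$-$\mathrm P_{\mathrm V}$. These derivations substitute a full parametrization of the matrices into (2). The proof in [O1] is of the same kind. It introduces three auxiliary rational functions $\alpha,\gamma,\delta$, computes entries of $R_0$ from expansions at infinity and from residues at four points, and eliminates between the results.

Deformations can also be constructed by exchanging matrix factors, as in Borodin [B], Dzhamay [D] and Ormerod–Rains [OR]. Dzhamay obtains the additive equation d-$\mathrm P_{\mathrm V}$ from relations between residues of a matrix and of its inverse. Ormerod and Rains use commutation relations, and kernel and image vectors at the singular points.

Nagao [N] obtains a gauge-equivalent scalar Lax pair, and determinant solutions, by Padé interpolation. The lattice of deformations is developed further in [O2]. Recently Adachi and Nobukawa [AN] constructed a Laplace-type transformation of Murata's system.

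### What is new

The results are those claimed in [O1], and the idea of exchanging factors is borrowed from the works above. The new step is the passage from the two factors to (5). By Lemma 1 below, a single linear function $\ell(x)$ contains the whole evolution. Its slope gives $\tilde w/w$, and its values at $y$, $0$ and $\tilde y$ give the remaining equations, already factored.

This removes the auxiliary functions, the residues, the kernel vectors, the series solutions and the elimination. No conversion to a scalar equation is needed. I know of no earlier derivation that avoids all of these.

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 treat the two further claims. In Section 3, the same lemma replaces the separate computations of the elementary maps in [O1]. It also identifies them with the Bäcklund translations as birational maps, whereas [O1] compares their actions on parameters.

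## 2. Proof of Theorem 1

**Lemma 1.** *Let $X,Y$ be $2\times2$ matrices with $Y_{12}\ne0$, and put $\ell=-X_{12}\det Y/Y_{12}$. Then:*

* *(a) if $(XY)_{12}=0$, then $(XY)_{11}=\ell$;*
* *(b) if $(YX)_{12}=0$, then $(YX)_{22}=\ell$;*
* *(c) $\det(XY-\ell I)=(XY)_{12}\,(YX)_{12}\,\det Y/Y_{12}^2$.*

*Proof.* We have $XY-\ell I=ZY$ and $YX-\ell I=YZ$, where
$$Z=X+\frac{X_{12}}{Y_{12}}\operatorname{adj}Y=\frac1{Y_{12}}\begin{pmatrix}(XY)_{12}&0\\ *&(YX)_{12}\end{pmatrix}.$$
In (a) the first row of $Z$ vanishes, and in (b) its second column does. For (c), take determinants. ∎

**Proof of (i).** By (4), $R^{-1}=xI+\operatorname{adj}R_0$. So $P(x):=q^{-1}R(qx)^{-1}$ has the form $xI+\text{const}$, with determinant $(x-a_1)(x-a_2)$. Equation (2) says
$$P(x)^{-1}A(x)=\tilde A(x)P(x/q)^{-1}=:Q(x).$$
The two expressions have no finite pole in common, so $Q$ is a polynomial. Thus
$$A=P(x)Q(x),\qquad \tilde A=Q(x)P(x/q), \tag{6}$$
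where $Q=\operatorname{diag}(0,\kappa_2)x+\text{const}$ and $\det Q=\kappa_1\kappa_2(x-a_3)$.

The entries $P_{12}$ and $Q_{12}$ are constants. The coefficients of $x$ in $\tilde A_{12}$ and $A_{12}$ give $Q_{12}=\kappa_2\tilde w$ and $P_{12}=w-\tilde w$. Apply Lemma 1 with $Y=Q(x)$, and with $X=P(x)$ or $X=P(x/q)$. In both cases
$$\ell(x)=\frac{\kappa_2}q\,\zeta\,(x-a_3),\qquad\text{where }\ \zeta:=k\Big(1-\frac w{\tilde w}\Big).$$

* At $x=y$, part (a) and (1) give
$$\kappa_1\frac{(y-a_1)(y-a_2)}z=\frac{\kappa_2}q\,\zeta\,(y-a_3). \tag{7}$$
* At $x=0$ we have $XY=A(0)$ and $YX=\tilde A(0)$, so part (c) gives
$$\prod_{j=1}^2\Big(\lambda_j+\frac{\kappa_2a_3}q\zeta\Big)=-\frac w{\tilde w}\,\frac{\kappa_1\kappa_2a_3}q\,y\tilde y=(\zeta-k)\,\frac{\kappa_2^2a_3}{q^2}\,y\tilde y. \tag{8}$$
* At $x=\tilde y$, part (b) gives $\tilde A_{22}(\tilde y)=\ell(\tilde y)$. By (1), this says $\tilde z=\zeta$.

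The definition of $\zeta$, (7) and (8) are now the three equations (5). ∎

For existence we only have to factor $A$.

**Lemma 2.** *Let $B=B_0+B_1x+\operatorname{diag}(0,\kappa_2)x^2$, with $B_{11}=\kappa_1x+\text{const}$. Suppose $\det B(\xi)=0$ and $B_{11}(\xi)\neq0$, and put $u=B_{12}(\xi)/B_{11}(\xi)$. Then $B=PQ$, where $P=xI+\text{const}$ and, for some constant $v$,*
$$Q=\begin{pmatrix}1&0\\v&1\end{pmatrix}\begin{pmatrix}\kappa_1&0\\0&\kappa_2(x-\xi)\end{pmatrix}\begin{pmatrix}1&u\\0&1\end{pmatrix}.$$

*Proof.* Subtract $u$ times the first column of $B$ from the second, which then vanishes at $\xi$. Divide the columns by $\kappa_1$ and $\kappa_2(x-\xi)$. The result is linear in $x$, with leading coefficient of the form $\left(\begin{smallmatrix}1&0\\v&1\end{smallmatrix}\right)$. Divide by this matrix on the right to obtain $P$. ∎

**Proof of (ii).** Apply Lemma 2 to $A$ with $\xi=a_3$. Put $\tilde A=Q(x)P(x/q)$ and $R=q^{-1}P(x/q)^{-1}$. Then (2) and (4) hold. The matrix $\tilde A$ has the leading term and determinant required by (3), and $Q(0)P(0)$ has the same eigenvalues as $P(0)Q(0)$.

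The coordinates of $\tilde A$ exist generically. Indeed $\kappa_2\tilde w=\kappa_1u\neq0$, which is all that (7) and (8) require of them. These equations show that generically $\zeta\ne0$ and $\tilde y\neq a_3$, and then $\tilde z=\zeta$ as before. Since coordinates determine the matrix, $\tilde A$ is the matrix prescribed by (5). ∎

## 3. Every translation has a Lax pair

Multiplying $A$ by a constant does not change its coordinates, and $R=xI$ multiplies $A$ by $q$. We may therefore keep $\kappa_1=1$. The data then amount to five free parameters
$$e=(e_1,\dots,e_5)=(a_1,a_2,a_3,-\lambda_1,-\lambda_2).$$
In place of $(y,z)$ we use the point $p=p(A)=(y,A_{11}(y))$, in a plane with coordinates $(x,\mu)$. It determines a generic $A$ up to conjugation by a constant diagonal matrix, which changes only $w$. Write $t=x-\mu$.

We use the plane model of Sakai's description of the Bäcklund group [S]. The group acts on pairs $(e;p)$, modulo the scalings $(e;p)\mapsto(ce;cp)$. It is generated by the $q$-$\mathrm P_{\mathrm V}$ map and four reflections $s_1,\dots,s_4$, where $s_i$ exchanges $e_i$ and $e_{i+1}$.

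The reflections $s_1,s_2,s_4$ fix $p$; they are $r_0,r_1,r_2$ in [O1]. The reflection $s_3$ acts on $p$ by the quadratic transformation centred at $(a_3,0)$, $(0,\lambda_1)$ and $[1:1:0]$:
$$(x,\mu)\longmapsto\frac{\big(x(1-t/e_3),\ \mu(1-t/e_4)\big)}{1-x/e_3+\mu/e_4}. \tag{9}$$
The *translational Bäcklund transformations* form the subgroup generated by the conjugates of the $q$-$\mathrm P_{\mathrm V}$ map under $\langle s_1,\dots,s_4\rangle$. We use only these definitions, and no theorem from [S].

**Theorem 2.** *Let $n\in\mathbb Z^5$, and let $e$ and $A$ be generic. There is a deformation of $A$ to a matrix with data $(q^{n_i}e_i)_i$, and its matrix $R$ is unique up to a constant diagonal left factor.*

*The induced maps $T^n$ of $(e;p)$ form a birational action of $\mathbb Z^5$. Modulo scalings they are exactly the translational Bäcklund transformations, and they form the lattice $\mathbb Z^5/\mathbb Z(1,1,1,1,1)$.*

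The uniqueness argument below is of a standard kind; compare [B]. Describing discrete Painlevé maps by addition on cubic curves follows [KMNOY]; see [O3] for the link with spectral curves.

*Proof.* **Step 1: uniqueness.** It suffices to show that if $A$ and $\tilde A$ in (2) have the same generic data, then $R$ is constant and diagonal.

Unless $x$ is some $a_i$, the matrix $R$ is regular at $x$ if and only if it is regular at $qx$. If $R$ had a pole in $\mathbb C^*$, the first and last poles in its $q$-orbit would therefore place two of the $a_i$ in that orbit. Genericity excludes this.

If $R$ has order $r$ at $0$, the lowest term of (2) shows that $\tilde A(0)$ and $q^rA(0)$ share an eigenvalue. So $r=0$, and $R$ is a polynomial.

Let $R$ have degree $d$ and leading coefficient $G$. The coefficient of $x^{d+2}$ in (2) shows that $G$ is diagonal and $G_{22}=q^dG_{22}$. The coefficient of $x^{d+1}$ in the $(1,1)$ entry gives $G_{11}=q^dG_{11}$. Hence $d=0$.

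**Step 2: the spectral curve.** For fixed $e$, the cubics
$$C:\quad F(x,\mu):=\det(A(x)-\mu I)=\mu^2-(\kappa_2x^2+\beta x+\lambda_1+\lambda_2)\mu+\det A(x)=0$$
form a pencil with parameter $\beta$. The curve of $A$ is the member through $p(A)$. It is generically smooth, since its discriminant in $\mu$ is a generic quartic.

Take $O=[0:1:0]$ as origin of the group law. The function $t$ has a double pole at $O$ and no other pole on $C$. So two points with the same value of $t$ are negatives of each other. Define
$$h=\frac\mu x\prod_{i=4}^5\Big(1-\frac t{e_i}\Big),\qquad h^*=\frac x\mu\prod_{i=1}^3\Big(1-\frac t{e_i}\Big).$$
Then $(t,h)$ are birational coordinates on the plane.

For fixed $t$, the polynomial $f(x)=F(x,x-t)=f_2x^2+f_1x+f_0$ is quadratic, with
$$f_0=(t+\lambda_1)(t+\lambda_2),\qquad f_1=(\beta-2)t-\lambda_1-\lambda_2-\lambda_1\lambda_2\sum_{i=1}^3 a_i^{-1}.$$
If its roots are $x$ and $x'$, then $\det A(t)=f(t)=f_0(1-t/x)(1-t/x')$. At the point $(x,x-t)$ we therefore have
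$$\lambda_1\lambda_2\,h=f_0(1-t/x),\qquad \lambda_1\lambda_2\,h^*=f_0(1-t/x').$$
So negation on $C$ exchanges $h$ and $h^*$. Adding the two equations gives $\lambda_1\lambda_2(h+h^*)=2f_0+tf_1$, so the pencil is
$$h+\frac1h\prod_{i=1}^5\Big(1-\frac t{e_i}\Big)=2-t\sum_{i=1}^5\frac1{e_i}+Ht^2, \tag{10}$$
with parameter $H=\beta/(\lambda_1\lambda_2)$. This form is symmetric in $e_1,\dots,e_5$.

Let $c_i\in C$ be the point where $(t,h)=(e_i,0)$. From the definitions of $h$ and $h^*$,
$$(a_i,0)=c_i\quad(i=1,2,3),\qquad (0,\lambda_j)=-c_{3+j}\quad(j=1,2).$$
Finally, at $p(A)$ the value of $t$ is the root of $A_{11}$, so there $f=-A_{12}A_{21}$. Hence $p(A^{\mathsf T})=-p(A)$: transposition fixes $t$ and exchanges $h$ and $h^*$.

**Step 3: elementary deformations.** Let $(\xi,\nu)$ be one of the five points $(a_i,0)$, $(0,\lambda_j)$. Factor $A-\nu I=PQ$ by Lemma 2, and put
$$\hat A=Q(qx)A(x)Q(x)^{-1}=Q(qx)P(x)+\nu\,Q(qx)Q(x)^{-1}.$$
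The last term is constant, because $\nu=0$ or $\xi=0$. So $\hat A$ is a polynomial with leading term $\operatorname{diag}(0,q\kappa_2)x^2$.

For $(a_i,0)$, the determinant and $\hat A(0)=Q(0)P(0)$ show that the only change in $e$ is $a_i\mapsto a_i/q$. For $(0,\lambda_j)$, we have $\det\hat A=q\det A$ and $(-v,1)\hat A(0)=q\lambda_j(-v,1)$, so the only change is $\lambda_j\mapsto q\lambda_j$.

The first row of $Q$ is constant. So $\hat A$ has the same first row as $A^\circ=QAQ^{-1}=QP+\nu I$, whose spectral curve is $C$. Let $y^\circ$ be the root of $A^\circ_{12}$.

Apply Lemma 1 with $X=P(x)$ and $Y=Q(x)$. By (c), the line $\mu=\nu+\ell(x)$ meets $C$ over $x=\xi,\,y,\,y^\circ$. By (a) and (b), the three points are
$$(\xi,\nu),\qquad p(A),\qquad \big(y^\circ,A^\circ_{22}(y^\circ)\big).$$
The vertical line through the last point meets $C$ again at $O$ and at $p(A^\circ)=p(\hat A)$. By the definition of the group law,
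$$p(\hat A)=p(A)+(\xi,\nu)\quad\text{on }C. \tag{11}$$

**Step 4: one rule for all five directions.** Define $\tau_i$ as follows. Replace $e_i$ by $e_i/q$, and take as new coordinates $(t,h)$ the values of the old functions $t,h$ at $p+c_i$. This map is birational, since it translates each curve of a pencil. We claim that it is induced by a deformation.

For $i\le3$ this is (11), because $h$ does not involve $e_i$.

For $i=3+j$, apply Step 3 to $A^{\mathsf T}$ and the point $(0,\lambda_j)$, with $1/q$ in place of $q$. The result $B=Q(x/q)A^{\mathsf T}Q(x)^{-1}$ has $e_i/q$ in place of $e_i$, and $p(B)=-p-c_i$. Since $h^*$ does not involve $e_i$, the values of $(t,h^*)$ for $B$ are the old values of $(t,h)$ at $p+c_i$. So $B^{\mathsf T}$ has the required $(t,h)$. It is the deformation of $A$ by $R=(Q(x/q)^{\mathsf T})^{-1}$.

**Step 5: conclusion.** Every word in the $\tau_i^{\pm1}$ is induced by a deformation. By Step 1, two words with the same effect on $e$ are equal. Thus the maps $T^n=\prod_i\tau_i^{-n_i}$ form the asserted action of $\mathbb Z^5$. By (10), they commute with scalings.

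The matrix $R=xA(x/q)^{-1}$ deforms $A$ to $qA(x/q)$, so $T^{(1,1,1,1,1)}$ is the scaling by $q$. The action on $e$ shows that only its powers are scalings. After restoring $\kappa_1=1$, the map of Theorem 1 is $T^{(1,1,0,1,1)}$, which is $\tau_3$ modulo scaling.

Each $s_j$ fixes $t$ and $h$; for $s_3$ this follows directly from (9). Permuting the $e_i$ preserves the curves (10) and their origin, the pole of $t$, and it permutes the points $c_i$. Hence
$$s_j\tau_is_j=\tau_{s_j(i)}.$$
The conjugates of the $q$-$\mathrm P_{\mathrm V}$ map are therefore $\tau_1,\dots,\tau_5$. ∎

The parameters of [O1] are $(b_0,\dots,b_4)=\big(e_3/e_1,\ e_1/e_2,\ e_2/e_5,\ e_5/e_4,\ e_4/(qe_3)\big)$. Here we read $\kappa_1$ for the $\kappa_2$ printed there in $b_2$, as the relation $\prod b_i=1/q$ requires. The translations $T_0,\dots,T_4$ of those parameters are $\tau_1,\tau_2,\tau_5,\tau_4,\tau_3$.

## 4. Hankel determinant solutions

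Let $|q|<1$ and $|q^{\sigma+1}|<1$, and suppose $a_i/a_j\notin q^{\mathbb Z}$ for $i\ne j$. Put
$$W(x)=x^\sigma\frac{(x/a_1,x/a_3;q)_\infty}{(x/a_2;q)_\infty},\qquad L(f)=\int_0^{qa_3}fW\,d_qx-\int_0^{qa_1}fW\,d_qx.$$
Here $\int_0^ag\,d_qx=(1-q)\sum_{r\ge0}aq^rg(aq^r)$, and branches are chosen so that $(qx)^\sigma=q^\sigma x^\sigma$. The case $\sigma=0$, $a_2=1$ is the big $q$-Laguerre weight.

Writing out the sums gives the moments $m_j=L(x^j)=J_j(a_3,a_1)-J_j(a_1,a_3)$, where
$$J_j(a,b)=(1-q)(qa)^{j+\sigma+1}\frac{(q,qa/b;q)_\infty}{(qa/a_2;q)_\infty}\ {}_2\phi_1\big(qa/a_2,\,0;\,qa/b;\,q,\,q^{j+\sigma+1}\big).$$

Let $\Delta_n=\det(m_{i+j})_{0\le i,j<n}$, with $\Delta_0=1$. Let $\Sigma_n$ be the same determinant with last column $(m_n,\dots,m_{2n-1})^{\mathsf T}$. If $\Delta_n\neq0$, Cramer's rule shows that the monic orthogonal polynomial $\pi_n=x^n-\Gamma_nx^{n-1}+\cdots$ exists, with
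$$\Gamma_n=\Sigma_n/\Delta_n,\qquad N_n:=L(\pi_n^2)=\Delta_{n+1}/\Delta_n.$$

**Theorem 3.** *Let $n\ge1$, $\kappa_1=-q^n/a_2$, $\kappa_2=q^{-n-\sigma}/(a_1a_3)$, $\lambda_1=1$ and $\lambda_2=q^{-\sigma}$. With $k=q\kappa_1/\kappa_2$, put*
$$y=a_1+a_3+k+\Gamma_n-\frac{\Gamma_{n+1}}q,\qquad t=a_2+\frac{1-q}q\,\Gamma_n+\frac{\Delta_{n-1}\Delta_{n+1}}{k\,\Delta_n^2},\qquad z=\frac{(y-a_1)(y-a_2)}{y-t}.$$
*Let a tilde denote $(a_1,a_2)\mapsto(qa_1,qa_2)$. Then $(y,z)$ solves $q$-$\mathrm P_{\mathrm V}$, provided that $\Delta_{n-1}\Delta_n\Delta_{n+1}\ne0$ and $y\notin\{a_1,a_2,a_3\}$ hold before and after the shift.*

The proof uses a formal version of the Fokas–Its–Kitaev matrix [FIK].

*Proof.* Put $\phi=1-x/a_2$ and $\psi=q^{-\sigma}(1-x/a_1)(1-x/a_3)$. Then $\psi W(qx)=\phi W(x)$ and $a_1(x-qa_2)\tilde W=a_2(x-qa_1)W$. Rescale $\tilde L$ by $a_1/a_2$, which does not affect $\tilde y$ or $\tilde z$. For every polynomial $f$ we obtain
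$$L(\phi f)=q^{-1}L\big((\psi f)(x/q)\big),\qquad \tilde L\big((x-qa_2)f\big)=L\big((x-qa_1)f\big). \tag{12}$$
There are no endpoint terms, because $\psi(x/q)$ vanishes at $qa_1$ and $qa_3$, and $x-qa_1$ vanishes at $qa_1$.

For the formal series $S=\sum_{j\ge0}m_jx^{-j-1}$, the relations (12) say that
$$U=\psi S(qx)-\phi S(x)\qquad\text{and}\qquad V=(x-qa_1)S-(x-qa_2)\tilde S$$
are polynomials.

Put $Y=\Pi\left(\begin{smallmatrix}1&S\\0&1\end{smallmatrix}\right)$, where $\Pi$ is the following polynomial matrix. Its first column is $(\pi_n,\pi_{n-1}/N_{n-1})^{\mathsf T}$. Its second column is chosen so that the second column of $Y$ contains only negative powers of $x$. Orthogonality, which includes $L(x^{j+1}\pi_j)=\Gamma_{j+1}N_j$, gives
$$Y=\begin{pmatrix}1-\Gamma_nx^{-1}+\cdots&N_n(x^{-1}+\Gamma_{n+1}x^{-2}+\cdots)\\ N_{n-1}^{-1}x^{-1}+\cdots&1+\Gamma_nx^{-1}+\cdots\end{pmatrix}\begin{pmatrix}x^n&0\\0&x^{-n}\end{pmatrix}. \tag{13}$$
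The polynomial $\det\Pi=\det Y=1+O(1/x)$ equals $1$. Therefore both of the following matrices are polynomial:
$$A:=Y(qx)\begin{pmatrix}\phi&0\\0&\psi\end{pmatrix}Y^{-1}=\Pi(qx)\begin{pmatrix}\phi&U\\0&\psi\end{pmatrix}\Pi^{-1},$$
$$K:=Y\begin{pmatrix}x-qa_2&0\\0&x-qa_1\end{pmatrix}\tilde Y^{-1}=\Pi\begin{pmatrix}x-qa_2&V\\0&x-qa_1\end{pmatrix}\tilde\Pi^{-1}.$$

The second expression for $A$ shows that $\det A=\phi\psi$ and that $A(0)$ has eigenvalues $1$ and $q^{-\sigma}$. Inserting (13) in the first expression shows that $A$ has leading term $\operatorname{diag}(0,\kappa_2)x^2$ and
$$A_{11}=\kappa_1(x-t),\qquad A_{12}=\kappa_2\frac{N_n}q(x-y).$$
So $A$ has the stated data and coordinates.

By (13), $K=xI+\text{const}$, with $\det K=(x-qa_1)(x-qa_2)$. Thus $R=K^{-1}$ has the form (4). It satisfies (2) because
$$\frac{\tilde\phi}\phi=\frac{x-qa_2}{qx-qa_2},\qquad \frac{\tilde\psi}\psi=\frac{x-qa_1}{qx-qa_1}.$$
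Theorem 1(i) now applies. ∎

By the definition of $A$, the vector $(\pi_n,\pi_{n-1}/N_{n-1})^{\mathsf T}/(x/a_2;q)_\infty$ solves $\Psi(qx)=A\Psi(x)$. This is the orthogonal polynomial solution of the linear problem. For $n=0$ the proof works with $\Pi=I$, $\Gamma_0=0$ and $t=a_2$.

The proof uses $L$ only through (12). It therefore extends to other $\sigma$ by meromorphic continuation of the moments. For a negative integer $\sigma$ it also applies to $L(f)=\operatorname{Res}_{x=0}fW$, which satisfies (12) by the substitution $x\mapsto x/q$ and the same identities for $W$. The moments are then rational in $q$ and the $a_i$, so the resulting solutions are rational.

## References

[AN] S. Adachi, T. Nobukawa, *$q$-middle Laplace transform and its applications*, arXiv:2610.29490.

[B] A. Borodin, *Isomonodromy transformations of linear systems of difference equations*, Ann. of Math. 160 (2004), 1141–1182.

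[D] A. Dzhamay, *Factorizations of rational matrix functions with application to discrete isomonodromic transformations and difference Painlevé equations*, arXiv:0904.1971.

[FIK] A. S. Fokas, A. R. Its, A. V. Kitaev, *The isomonodromy approach to matrix models in 2D quantum gravity*, Comm. Math. Phys. 147 (1992), 395–430.

[JS] M. Jimbo, H. Sakai, *A $q$-analog of the sixth Painlevé equation*, Lett. Math. Phys. 38 (1996), 145–154.

[KMNOY] K. Kajiwara, T. Masuda, M. Noumi, Y. Ohta, Y. Yamada, *${}_{10}E_9$ solution to the elliptic Painlevé equation*, J. Phys. A 36 (2003), L263–L272.

[M] M. Murata, *Lax forms of the $q$-Painlevé equations*, arXiv:0810.0058.

[N] H. Nagao, *The Padé interpolation method applied to $q$-Painlevé equations*, arXiv:1409.3932.

[O1] C. M. Ormerod, *A study of the associated linear problem for $q$-$\mathrm P_{\mathrm V}$*, arXiv:0911.5552.

[O2] C. M. Ormerod, *The lattice structure of connection preserving deformations for $q$-Painlevé equations I*, SIGMA 7 (2011), 045.

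[O3] C. M. Ormerod, *Spectral curves and discrete Painlevé equations*, arXiv:1412.3846.

[OR] C. M. Ormerod, E. M. Rains, *Commutation relations and discrete Garnier systems*, SIGMA 12 (2016), 110.

[S] H. Sakai, *Rational surfaces associated with affine root systems and geometry of the Painlevé equations*, Comm. Math. Phys. 220 (2001), 165–229.
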